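\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ct}{\mathcal T}
\newcommand{\ck}{\mathcal K}
\newcommand{\ctw}{\mathcal T^{\mathrm{width}}_n}
\newcommand{\bt}{\mathbf t}
\newcommand{\ind}{\mathbf 1}
\newcommand{\re}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Critical Bienaym\'e--Galton--Watson trees with a given width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We condition a critical Bienaym\'e--Galton--Watson tree on its largest
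generation having size exactly $n$. For every critical offspring distribution,
we prove that the conditioned tree converges locally to the Kesten tree if and
only if the probability that its root has $n$ children tends to $0$. This is the
case when the offspring variable $\xi$ satisfies
$\E[\xi^2/\log(\re+\xi)]<\infty$. This moment condition is optimal: below it,
condensation may occur although the tree is critical. In the domain of
attraction of an $\alpha$-stable law, the convergence always holds for
$\alpha>1+1/\sqrt2$, and it can fail for every $\alpha<1+1/\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

There are many ways to force a critical Bienaym\'e--Galton--Watson (BGW) tree
$\ct$ to be large, and most of them have the same effect near the root. One may
prescribe its height \cite{Kesten,AD14}, its number of vertices \cite{Janson},
its number of vertices with out-degree in a given set \cite{AD14}, or its
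maximal out-degree \cite{He17}. In each case the local limit is the Kesten tree
$\ck$, and no moment assumption is needed; see \cite{ADnotes} for a survey. For
L\'evy trees, Abraham and Delmas \cite{AD26} recently derived the limits for the
height, the largest vertex and the total mass from couplings with the Kesten
tree.

\medskip

This paper deals with another basic measure of size, the \emph{width}
$W=\sup_k Z_k$, where $Z_k$ is the size of generation $k$. The tail of $W$ was
found by Lindvall \cite{Lindvall} for finite variance, and by Borovkov and
Vatutin \cite{BV} in the stable case. He \cite{He22} proved that $\ct$
conditioned on $\{W\ge n\}$ converges locally to $\ck$ for every critical
offspring distribution. For the tree $\ctw$ conditioned on $\{W=n\}$, he obtained
the convergence when the offspring distribution has bounded support. To our
knowledge the general case has remained open, even for finite variance. The
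difficulty is that $\{W=n\}$ is not a monotone event: adding a few individuals
may destroy it.

We determine when $\ctw$ converges to $\ck$. In contrast with the conditionings
listed above, criticality alone is not enough. We give:
\begin{enumerate}[(i)]
\item a necessary and sufficient condition, valid for all critical distributions;
\item the optimal moment condition;
\item the critical index among stable domains of attraction.
\end{enumerate}

The argument has a parallel in the treatment of the total mass in \cite[Section~5]{AD26}. There,
the conditioned tree has a local density with respect to the Kesten tree. This
density is a ratio of potentials, coming from a subordinator forced to reach a
given level exactly. Since both distributions have mass one, a \emph{lower} bound
on the density is enough. A similar density appears here, with the generation sizes in
place of the subordinator. In \cite{AD26} the lower bound follows from a
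monotonicity assumption. Here it may be false, and the main task is to find out
when it holds.

Below, $p$ is the offspring distribution, $\xi$ has distribution $p$, and $n$
runs over the multiples of the span of $p$.

\subsection{Trees conditioned to have a large width}
If $\ctw$ converges to $\ck$, then the degree of its root is tight, so it is
unlikely to be $n$. This turns out to be the only obstruction, see
Theorem~\ref{theo:main}.

\begin{theo*}[Conditioning on the width]
Let $p$ be critical with $p(1)<1$. Then $\ctw$ converges locally in distribution
to $\ck$ if and only if:
\[
\lim_{n\to\infty}\P(Z_1=n\mid W=n)=0.
\]
\end{theo*}

For instance, the convergence holds with no moment assumption when $p$ is
eventually non-increasing, see Corollary~\ref{cor:regular}.

\subsection{The optimal moment condition}
The next statement gathers Theorems~\ref{theo:moment} and~\ref{theo:condens}. It
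covers in particular all critical distributions with finite variance.

\begin{theo*}[Moment condition]
Let $p$ be critical with $p(1)<1$. If $\E[\xi^2/\log(\re+\xi)]$ is finite, then
$\ctw$ converges locally in distribution to $\ck$. On the other hand, for every
nonnegative function $\Phi$ with $\Phi(k)=o(k^2/\log k)$, there is a critical
distribution with $\E[\Phi(\xi)]<\infty$ for which this convergence fails.
\end{theo*}

In the counter-examples, along a subsequence, the widest generation is a single
family. Below that family one sees a biased Kesten tree cut at a finite random
height.

\subsection{Stable domains of attraction}
When the tail of $\xi$ is regularly varying, an exact hit of the level $n$ by a
gradual approach competes with a single jump from the root. The outcome depends
on the index, see Theorem~\ref{theo:stable} for a more precise result.

\begin{theo*}[Stable case]
Let $p$ be critical and in the domain of attraction of a stable law with index
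$\alpha\in(1,2]$. If $\alpha>1+1/\sqrt2$, then $\ctw$ converges locally in
distribution to $\ck$. If $\alpha<1+1/\sqrt2$, there is a critical distribution
whose tail is equivalent to that of $p$ and for which this convergence fails.
\end{theo*}

A threshold of the same nature, at index $1/2$, appears in the strong renewal
theorem, see \cite{CD}. We do not treat sub-critical trees, and we do not describe
all the limit points of $\ctw$ when the convergence fails.

\section{Notations}

\subsection{Branching process}
Let $p$ be a probability distribution on $\N=\{0,1,\dots\}$. We always assume:
\begin{equation}\label{eq:H0}\tag{H0}
\boxed{\ \sum_{k\in\N}k\,p(k)=1\quad\text{and}\quad p_0:=p(0)>0.\ }
\end{equation}
Let $\xi,\xi_1,\xi_2,\dots$ be independent with distribution $p$, and set
$S_y=\xi_1+\dots+\xi_y$ and $f(s)=\E[s^\xi]$. Recall that $f(s)>s$ on $[0,1)$. We
set:
\[
\psi(x)=f(1-1/x)-(1-1/x)\quad\text{for } x\ge1.
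\]
The span $d$ is the greatest common divisor of the support of $p$. \emph{The
letter $n$ always denotes a multiple of $d$, with $n\ge2$.} The letters $c,C$
denote positive constants which may change from line to line.

Under $\P_x$, the process $(Z_k)_{k\in\N}$ is a BGW process with offspring
distribution $p$ started at $x$, and $\P=\P_1$. It is a martingale, and it dies
out a.s. We call $y$ \emph{accessible} if $\P(Z_k=y)>0$ for some $k$. The process
can reach arbitrarily large values, and any individual may be childless. Hence
every possible value of every $S_x$ is accessible. In particular, so are all large
multiples of $d$.

We shall use Richter's local limit theorem, see \cite[Chapter~7]{IL}. Let $S'_r$
be a sum of $r$ independent copies of a bounded $\N$-valued random variable with
mean $\gamma$ and variance $v>0$, whose support contains $0$ and has greatest
common divisor $d$. Then, as $r\to\infty$, uniformly over the multiples $z$ of $d$
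such that $|z-\gamma r|\le r^{3/5}$:
\begin{equation}\label{eq:richter}
\P(S'_r=z)\sim\frac{d}{\sqrt{2\pi vr}}\,\exp\Big(-\frac{(z-\gamma r)^2}{2vr}\Big).
\end{equation}

\subsection{The BGW tree and the Kesten tree}
Trees are rooted, ordered and locally finite. We write $z_k(\bt)$ for the size of
generation $k$ of $\bt$, and $R_h(\bt)$ for $\bt$ truncated at height $h$. The BGW
tree is denoted by $\ct$, so that $Z_k=z_k(\ct)$ under $\P$.

The Kesten tree $\ck$ has an infinite spine. The vertices of the spine reproduce
according to $(kp(k))_{k\in\N}$, the spine continues through a uniformly chosen
child, and the other children are the roots of independent copies of $\ct$. By
\cite{Kesten}:
\begin{equation}\label{eq:kesten}
\P(R_h(\ck)=\bt)=z_h(\bt)\,\P(R_h(\ct)=\bt).
\end{equation}
Random trees $\ct_n$ \emph{converge locally in distribution} to $\ck$ if
$\P(R_h(\ct_n)=\bt)\to\P(R_h(\ck)=\bt)$ for all $h$ and all finite trees $\bt$. By
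Scheff\'e's lemma, $R_h(\ct_n)$ then converges in total variation.

\subsection{Reaching a level exactly}
Let $T_n=\inf\{k\ge0: Z_k\ge n\}$ and set:
\[
u_n(x)=\P_x(T_n<\infty,\ Z_{T_n}=n),\qquad u_n=u_n(1),\qquad e_n=\P_n(W=n).
\]
Thus $u_n(n)=1$, and $u_n(x)=0$ if $x=0$ or $x>n$. We have $e_n\ge p_0^n>0$. The
Markov property gives:
\begin{align}
\P_x(W=n)&=u_n(x)\,e_n, \label{eq:W=ue}\\
u_n(x)&=\E[u_n(S_x)] &&\text{for } 0\le x<n, \label{eq:harm}\\
u_n&\ge u_m\,u_n(m) &&\text{for } m\in d\N,\ 2\le m\le n. \label{eq:super}
\end{align}
For $y\ge1$, we define the Green functions:
\[
G(y)=\sum_{k\ge0}\P(Z_k=y)\quad\text{and}\quad
G_n(y)=\sum_{k\ge0}\P(Z_k=y,\ k<T_n).
\]
Then $G_n(y)=0$ for $y\ge n$, and $G_n(y)$ increases to $G(y)$ as $n\to\infty$.
Decomposing on the value of $Z_{T_n-1}$, and using $\E[Z_k]=1$, we get:
\begin{equation}\label{eq:last}
u_n=\sum_{y\ge1}G_n(y)\,\P(S_y=n)\qquad\text{and}\qquad\sum_{y\ge1}y\,G(y)=\infty.
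\end{equation}

\section{BGW tree with a given width}

\subsection{Comparison with the Kesten tree and convergence}
By Lemma~\ref{lem:apriori} below, $u_n>0$ for all large $n$. For such $n$, let
$\ctw$ be distributed as $\ct$ given $\{W=n\}$.

\begin{prop}[Density with respect to the Kesten tree]\label{prop:density}
Let $\bt$ be a tree of height $h$ with $z_k(\bt)<n$ for all $k<h$. Then:
\[
\P(R_h(\ctw)=\bt)=\frac{u_n(z_h(\bt))}{z_h(\bt)\,u_n}\;\P(R_h(\ck)=\bt).
\]
\end{prop}

\begin{proof}
Given $R_h(\ct)=\bt$, the event $\{W=n\}$ has probability $\P_{z_h(\bt)}(W=n)$.
Use \eqref{eq:W=ue} and \eqref{eq:kesten}.
\end{proof}

In the same way, $\P(Z_1=n\mid W=n)=p(n)/u_n$. Our main result is proved in
Section~\ref{sec:proof-main}.

\begin{theo}[Local convergence for the width conditioning]\label{theo:main}
Assume \eqref{eq:H0}. The following properties are equivalent.
\begin{enumerate}[(i)]
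\item The tree $\ctw$ converges locally in distribution to $\ck$.
\item We have $p(n)=o(u_n)$, that is, $\P(Z_1=n\mid W=n)\to0$.
\item For every $x\ge1$, we have $\P_x(W=n)\sim x\,\P(W=n)$.
\end{enumerate}
\end{theo}

\begin{cor}[Regular offspring distributions]\label{cor:regular}
Assume \eqref{eq:H0}, and that there is a constant $A$ such that, for each
$j\in d\N$, we have $p(n)\le A\,p(n-j)$ for all large $n$. Then $\ctw$ converges
locally in distribution to $\ck$.
\end{cor}

\begin{proof}
Fix $Y$ and $L$. In \eqref{eq:last}, keep only the terms with $y\le Y$ in which all
the individuals but one have at most $L$ children altogether. For large $n$:
\[
u_n\ge\sum_{y\le Y}G_n(y)\,y\sum_{j\le L}\P(S_{y-1}=j)\,p(n-j)
\ge\frac{p(n)}{A}\sum_{y\le Y}y\,G_n(y)\,\P(S_{y-1}\le L).
\]
Let $n$, then $L$, then $Y$ go to infinity. As $\sum_y yG(y)=\infty$, we get
$p(n)=o(u_n)$.
\end{proof}

\subsection{Regularity of the hitting probabilities}
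The lemmas of this section only use \eqref{eq:H0}.

\begin{lem}[Sub-exponential bounds]\label{lem:apriori}
There is $n_0$ such that $u_n>0$ for all $n\ge n_0$. For every $\eta>0$ there is
$C$ such that, for all $y\ge1$ and $n\ge n_0$:
\[
G(y)\le C\re^{\eta y}\qquad\text{and}\qquad u_n(y)\le C\re^{\eta y}\,u_n .
\]
\end{lem}

\begin{proof}
For $s\in(0,1)$, we have
$\sum_yG(y)(f(s)^y-s^y)=\sum_k\E[s^{Z_{k+1}}-s^{Z_k}]=1-s$, as well as
$f(s)^y-s^y\ge(f(s)-s)s^{y-1}$. Taking $s=\re^{-\eta}$ gives the bound on $G$.

We next bound $u_n$ from below. By Jensen's inequality, $\E[\re^{\eta(\xi-1)}]>1$.
Choose $M$ such that $\phi=\E[\re^{\eta(\xi-1)};\xi\le M]>1$ and the restriction of
$p$ to $[0,M]$ has span $d$. Let $S'_y$ be a sum of $y$ independent variables with
distribution $\phi^{-1}\re^{\eta(k-1)}p(k)\ind_{\{k\le M\}}$. The convex function
$\theta\mapsto\log\E[\re^{\theta(\xi-1)};\xi\le M]$ is nonpositive at $0$ and
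positive at $\eta$. Its derivative at $\eta$ is thus positive, which means that the
mean $\gamma$ of $S'_1$ is larger than $1$. Moreover:
\[
\P(S_y=z)\ge\re^{-\eta(z-y)}\,\P(S'_y=z).
\]
By \eqref{eq:richter}, we can choose $Y\ge1$ such that $\P(S'_y=z)\ge1/y$ whenever
$y\ge Y$, $z\in d\N$ and $|z-\gamma y|\le\gamma d$. We also require that all
multiples of $d$ in $[Y,\infty)$ be accessible.

For large $n$, set $y_0=n$ and $y_{i+1}=d\lfloor y_i/(\gamma d)\rfloor$, and stop at
the first index $I$ with $y_I<\gamma(Y+d)$. Then $y_I\ge Y$ and $I=O(\log n)$. As
$y_I$ ranges over a finite set of accessible states, $Z$ visits $y_I$ before $T_n$
with probability at least $c$. Forcing it to go through $y_{I-1},\dots,y_0$ in the
next $I$ generations gives $u_n\ge c\,\re^{-\eta n}n^{-I}$. Since $\eta$ is
arbitrary, there is a multiple $n_0\ge2$ of $d$ such that, for every $\eta>0$ and
some $C$, we have $u_n\ge\re^{-\eta n}/C$ for all $n\ge n_0$.

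Now let $y\ge1$, and let $m$ be the smallest multiple of $d$ with
$m\ge\max(y,n_0)$, so that $m\le y+n_0$. If $m\ge n$, then
$u_n(y)\le1\le C\re^{\eta m}u_n$. If $m<n$, then \eqref{eq:harm} gives
$u_n(m)\ge p_0^{n_0}u_n(y)$, since the $m-y$ extra individuals may be childless. By
\eqref{eq:super}, $u_n(m)\le u_n/u_m\le C\re^{\eta m}u_n$. The bound on $u_n(y)$
follows in both cases.
\end{proof}

Let $N_y=\#\{i\le y:\xi_i=0\}$. The next lemma says that the conditioning does not
distort the proportion of leaves in a large generation. The comparison of binomial
weights used here and in Lemma~\ref{lem:add} is in the spirit of Neveu's proof
\cite{Neveu} of the strong ratio limit theorem.

\begin{lem}[Proportion of leaves]\label{lem:leaves}
For every $\eps>0$ there are $c,C$ such that, for $n\ge n_0$ and $1\le y<n$:
\[
\E\big[u_n(S_y);\,|N_y-p_0y|>\eps y\big]\le C\re^{-cy}\,u_n .
\]
\end{lem}

\begin{proof}
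Set $q=1-p_0\in(0,1)$ and $\beta(y,r)=\binom yr q^rp_0^{y-r}$. Let $\Psi_n(r)\le1$ be
the expectation of $u_n$ evaluated at a sum of $r$ independent copies of $\xi$
conditioned to be positive. Then:
\begin{equation}\label{eq:binom}
\E[u_n(S_y);\,N_y=y-r]=\beta(y,r)\,\Psi_n(r).
\end{equation}
Let $1\le r\le y$ and $y'=\lfloor r/q\rfloor\le y/q$. As $\lfloor(y'+1)q\rfloor=r$,
the integer $r$ is a mode of $\beta(y',\cdot)$, and thus $\beta(y',r)\ge1/(y'+1)$.
If $y'<n$, then \eqref{eq:harm} and \eqref{eq:binom} give
$\Psi_n(r)\le(y'+1)u_n(y')$. If $y'\ge n$, then $\Psi_n(r)\le 1=u_n(n)$ with
$n\le y/q$. In both cases, Lemma~\ref{lem:apriori} gives:
\[
\Psi_n(r)\le C(1+y/q)\,\re^{\eta y/q}\,u_n .
\]
This is also true for $r=0$, as $\Psi_n(0)=0$. By Hoeffding's inequality,
$\P(|N_y-p_0y|>\eps y)\le2\re^{-2\eps^2y}$. Take $\eta=q\eps^2$ to conclude.
\end{proof}

\begin{lem}[Adding individuals to a large generation]\label{lem:add}
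For all $L\in\N$ and $\delta\in(0,1)$, there is $M_0$ such that, for $n\ge n_0$,
$0\le i\le L$ and $M_0\le y<n-L$:
\[
u_n(y+i)\ge(1-\delta)\,u_n(y)-\delta\,u_n .
\]
\end{lem}

\begin{proof}
If $0\le y-r\le(p_0+\eps)y$, then:
\[
\frac{\beta(y+i,r)}{\beta(y,r)}=\prod_{j=1}^i\frac{p_0(y+j)}{y+j-r}
\ge\Big(\frac{p_0\,y}{(p_0+\eps)y+L}\Big)^L .
\]
This is at least $1-\delta$ when $\eps$ is small and $y$ is large. By
\eqref{eq:harm}, \eqref{eq:binom} and Lemma~\ref{lem:leaves}, we get
$u_n(y+i)\ge(1-\delta)u_n(y)-C\re^{-cy}u_n$.
\end{proof}

\begin{lem}[A convolution inequality]\label{lem:conv}
There are $n_1\ge n_0$ and $A$ such that the sequence $U$, defined by $U_m=u_m$ if
$m\in d\N$ and $m\ge n_1$, and $U_m=0$ otherwise, satisfies $p*U\le A\,U$.
\end{lem}

\begin{proof}
Set $v_n=\sum_{y\ge1}G_n(y)\P(S_{y-1}=n)$. We write
$\P(S_y=n)=\sum_kp(k)\P(S_{y-1}=n-k)$ in \eqref{eq:last}, and use that
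$G_n\ge G_{n-k}$. This gives:
\[
u_n\ge\sum_{k\in d\N,\ k\le n-2}p(k)\,v_{n-k}.
\]
It is thus enough to prove that $u_n\le Cv_n$ for all large $n$.

By exchangeability, $\E[N_y;S_y=n]=y\,p_0\,\P(S_{y-1}=n)$. Distinguish whether
$N_y\ge p_0y/2$ or not, and use Lemma~\ref{lem:leaves} with
$\ind_{\{z=n\}}\le u_n(z)$. For $1\le y<n$, we obtain:
\[
\P(S_y=n)\le2\,\P(S_{y-1}=n)+C\re^{-cy}u_n .
\]
By Lemma~\ref{lem:apriori}, we can choose $Y$ with
$\sum_{y>Y}G(y)\,C\re^{-cy}\le1/2$. Then \eqref{eq:last} gives:
\[
u_n\le4v_n+2\sum_{y\le Y}G(y)\,\P(S_y=n).
\]
Fix an accessible state $y_*>Y$. For $y\le Y$ and large $n$, we have:
\[
p_0^{y_*}\,\P(S_y=n)\le\P(S_{y_*-1}=n)\le\frac{v_n}{G_n(y_*)}\le\frac{2v_n}{G(y_*)}.
\]
Hence $u_n\le Cv_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:proof-main}
Property (iii) implies (i) by \eqref{eq:W=ue} and Proposition~\ref{prop:density}.
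Under (i), the degree of the root of $\ctw$ is tight, so (ii) holds. We now assume
(ii) and prove (iii).

\medskip
\noindent\emph{Step 1: a small generation does not jump close to $n$.}
We first show by induction that, for every $x\ge1$:
\begin{equation}\label{eq:Sx}
\P(S_x=n)=o(u_n).
\end{equation}
For $x=1$ this is (ii). Assume it for $x$, and let $\eps>0$. Choose $B$ such that
$p(m)\le\eps U_m$ and $p^{*x}(m)\le\eps U_m$ for all $m\ge B$. If $n\ge2B$, then in
each term of $\sum_mp^{*x}(m)p(n-m)$ one of $m$ and $n-m$ is at least $B$. By
Lemma~\ref{lem:conv}:
\[
p^{*(x+1)}(n)\le\eps\,(p*U)_n+\eps\,(p^{*x}*U)_n\le\eps(A+A^x)\,u_n .
\]
This proves \eqref{eq:Sx}. Together with \eqref{eq:super}, it gives for fixed $x$
and $L$:
\begin{equation}\label{eq:near}
\E[u_n(S_x);\,S_x\ge n-L]=o(1)\sum_{m\in d\N,\ n-L\le m\le n}u_m\,u_n(m)=o(u_n).
\end{equation}

\medskip
\noindent\emph{Step 2: no mass escapes to infinity.}
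By Lemma~\ref{lem:apriori}, every subsequence has a further subsequence along which
$u_n(x)/u_n$ converges to a finite limit $\varphi(x)$ for all $x\in\N$. We work
along such a subsequence. By \eqref{eq:W=ue}, we have to prove that $\varphi(x)=x$.
We know that $\varphi(0)=0$ and $\varphi(1)=1$. By \eqref{eq:harm}:
\[
\mu_M(x):=\lim_n\frac{\E[u_n(S_x);S_x>M]}{u_n}=\varphi(x)-\E[\varphi(S_x);S_x\le M].
\]
As $M\to\infty$, this decreases to $\mu(x)=\varphi(x)-\E[\varphi(S_x)]\ge0$.
Iterating, we get $1=\E[\varphi(Z_k)]+\sum_{j<k}\E[\mu(Z_j)]$ for all $k$, and thus:
\begin{equation}\label{eq:Gmu}
\sum_{y\ge1}G(y)\,\mu(y)\le1 .
\end{equation}

We claim that $\mu$ is super-additive. Write $S_{x+x'}=S+S'$, where $S$ and $S'$ are
independent and distributed as $S_x$ and $S_{x'}$. Fix $L$ and $\delta$, and let
$M\ge\max(L,M_0)$. By Lemma~\ref{lem:add}:
\[
\E[u_n(S+S');\,S>M,\,S'\le L]\ge(1-\delta)\,\P(S'\le L)\,\E[u_n(S);\,M<S<n-L]-\delta u_n .
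\]
By \eqref{eq:near}, the restriction $S<n-L$ can be removed at a cost $o(u_n)$. The
same bound holds with $S$ and $S'$ exchanged. The events $\{S>M,S'\le L\}$ and
$\{S'>M,S\le L\}$ are disjoint and contained in $\{S+S'>M\}$. Therefore:
\[
\mu_M(x+x')\ge(1-\delta)\big(\P(S'\le L)\,\mu(x)+\P(S\le L)\,\mu(x')\big)-2\delta .
\]
Letting $M\to\infty$, then $\delta\to0$ and $L\to\infty$, we get
$\mu(x+x')\ge\mu(x)+\mu(x')$.

In particular, $\mu(y)\ge\lfloor y/x\rfloor\,\mu(x)$ for all $x,y\ge1$. Since $G$ is
finite and $\sum_yyG(y)=\infty$, we have $\sum_yG(y)\lfloor y/x\rfloor=\infty$. So
\eqref{eq:Gmu} forces $\mu(x)=0$. We conclude that $\varphi(x)=\E_x[\varphi(Z_k)]$
for all $x$ and $k$.

\medskip
\noindent\emph{Step 3: the lower bound on the density.}
As in \cite{He22}, we keep only the event that exactly one of the $x$ initial
individuals has descendants in generation $k$:
\[
\varphi(x)=\E_x[\varphi(Z_k)]\ge x\,\P(Z_k=0)^{x-1}\,\E[\varphi(Z_k)]=x\,\P(Z_k=0)^{x-1}.
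\]
Letting $k\to\infty$ gives $\varphi(x)\ge x$. In other words, the limit of the
density in Proposition~\ref{prop:density} is at least $1$. But
$\E[\varphi(Z_k)]=1=\E[Z_k]$ for all $k$, so $\varphi(y)=y$ for every accessible
$y$. Finally $S_x$ is a.s.\ accessible, and thus
$\varphi(x)=\E[\varphi(S_x)]=\E[S_x]=x$ for all $x$. \qed

\section{A lower bound for the probability to reach a given level}

To apply Theorem~\ref{theo:main}, we need to bound $u_n$ from below. In this section
we only assume \eqref{eq:H0}.

\subsection{The breadth-first walk}
Under $\P_x$, let $X_t=x+S_t-t$ for $t\in\N$. We construct $Z$ from $X$ in the usual
way, by:
\[
t_0=0,\qquad Z_k=X_{t_k},\qquad t_{k+1}=t_k+Z_k .
\]
The times $t_k$ increase strictly until they reach the hitting time $\sigma$ of $0$
by $X$, which is a.s.\ finite. Set $\bar X=\max_{t\le\sigma}X_t$, so that
$W\le\bar X$.

We recall the scale function of $X$, see for instance \cite{AV}. For $m\ge1$, set
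$\rho_m=\P(\bar X\le m)$ and $V(m)=1/(\rho_1\cdots\rho_m)$. Set $V(0)=1$, and $V=0$ on
the negative integers. The function $V$ is non-decreasing. Since $X$ moves down by
unit steps only, we have for $x,m\in\N$:
\begin{equation}\label{eq:exit}
\P_x(\bar X\le m)=V(m-x)/V(m).
\end{equation}
Doob's inequality gives $\rho_m\ge m/(m+1)$, that is:
\begin{equation}\label{eq:Vdec}
m\mapsto V(m)/(m+1)\ \text{is non-increasing on }\N.
\end{equation}
Conditioning on the first step in \eqref{eq:exit} with $x=1$ gives
$V(j)=\sum_kp(k)V(j+1-k)$ for $j\ge0$, and thus:
\begin{equation}\label{eq:Vhat}
\sum_{m\ge0}V(m)s^m=\frac{p_0}{f(s)-s}\qquad\text{for } s\in[0,1).
\end{equation}
For an integer $x\ge1$, monotonicity and \eqref{eq:Vdec} give
$V(m)\le V(x)(1+(m+1)/x)$ for all $m$. Taking $s=1-1/x$ in \eqref{eq:Vhat}, we get:
\begin{equation}\label{eq:Vbounds}
\frac{p_0}{2x\,\psi(x)}\le V(x)\le x+1 .
\end{equation}
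Finally, we set $\pi(m)=\P(m/2+1\le\bar X\le m)$.

\begin{prop}[Lower bound on $u_n$]\label{prop:lower}
For every integer $a$ with $1\le a\le n/8$:
\[
u_n\ge\frac{a\,V(\lfloor n/4\rfloor)}{V(a)}\;\Big(\min_{n/2\le m\le n}\pi(m)^2\Big)\;
\P\Big(\max_{t\le n}|S_t-t|\le a\Big)\;\min_{n-4a\le y\le n-a}\P(S_y=n).
\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop:lower}}
We first bound the point probabilities of $\bar X$ from below.

\begin{lem}\label{lem:max}
For $m\ge2$, we have $\P(\bar X=m)\ge\pi(m)^2\,V(\lfloor m/2\rfloor)/V(m)$.
\end{lem}

\begin{proof}
Consider $X$ killed when it leaves $\{1,\dots,m\}$. Let $g(x,y)$ be its Green
function, and let $H(x,y)$ be the probability that it visits $y$ when started at
$x$. Then $g(x,y)=H(x,y)g(y,y)$. Reversing the order of the steps gives:
\[
g(x,y)=g(m+1-y,\,m+1-x).
\]
The walk can only reach $0$ from $1$, so $p_0\,g(x,1)=V(m-x)/V(m)$ by
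\eqref{eq:exit}. By reversal, $p_0\,g(m,y)=V(y-1)/V(m)$. Also, $H(m,y)=1/V(m-y)$ by
\eqref{eq:exit}. Hence:
\[
p_0\,g(y,y)=V(y-1)V(m-y)/V(m).
\]
If $\bar X\ge y$, the walk visits $y$ before $\sigma$. Therefore
$\P(y\le\bar X\le m)=H(1,y)V(m-y)/V(m)$. We deduce that, for $1\le y\le m$:
\begin{equation}\label{eq:g1y}
p_0\,g(1,y)=V(y-1)\,\P(y\le\bar X\le m)\quad\text{and}\quad H(1,y)\ge\P(y\le\bar X\le m).
\end{equation}
Take $y=\lceil m/2\rceil$ and $y'=m+1-y=\lfloor m/2\rfloor+1$. Both are at most
$m/2+1$. By the Markov property and reversal,
$g(1,m)\ge H(1,y)g(y,m)=H(1,y)g(1,y')$. Applying \eqref{eq:g1y} to the three terms
gives $V(m-1)\P(\bar X=m)\ge\pi(m)^2V(y'-1)$.
\end{proof}

Let $\nu=\inf\{t:X_t\ge n-3a\}$ and $B=\{\nu<\sigma,\ X_\nu\le n-2a\}$. By the Markov
property at time $\nu$ and \eqref{eq:exit}:
\[
\P(n-3a\le\bar X\le n-2a)\le\P(B)\,\frac{V(a)}{V(n-2a)} .
\]
Summing the bound of Lemma~\ref{lem:max} over $m\in[n-3a,n-2a]\subset[n/2,n]$, we get:
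\[
\P(B)\ge\frac{a\,V(\lfloor n/4\rfloor)}{V(a)}\,\min_{n/2\le m\le n}\pi(m)^2 .
\]
Let $B'=B\cap\{\max_{t\le n}|X_{\nu+t}-X_\nu|\le a\}$. The Markov property gives
$\P(B')=\P(B)\,\P(\max_{t\le n}|S_t-t|\le a)$.

On $B'$, let $k\ge1$ be the first index with $t_k\ge\nu$. For $j<k$ we have
$t_j<\nu$, so $Z_j<n-3a$. In particular $t_k-\nu<Z_{k-1}<n$, and thus
$Z_k=X_{t_k}\in[n-4a,n-a]$. So $Z$ visits this interval before time $T_n$. This shows
that $\sum_{n-4a\le y\le n-a}G_n(y)\ge\P(B')$, and \eqref{eq:last} completes the
proof. \qed

\section{The optimal moment condition}

\subsection{Convergence and condensation}
We consider the assumption:
\begin{equation}\label{eq:H1}\tag{H1}
\boxed{\ \E\Big[\frac{\xi^2}{\log(\re+\xi)}\Big]<\infty.\ }
\end{equation}

\begin{theo}[Local convergence under a moment condition]\label{theo:moment}
Assume \eqref{eq:H0} and \eqref{eq:H1}. Then $u_n\ge n^{-3/2-o(1)}$, and $\ctw$
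converges locally in distribution to $\ck$.
\end{theo}

To state the converse, let $D_n$ be the event that $T_n<\infty$ and that generation
$T_n$ consists of exactly $n$ siblings. We split $u_n$ according to whether $D_n$
holds:
\begin{equation}\label{eq:split}
u_n=p(n)\,\Gamma_n+u_n^\circ,\qquad\text{where}\quad
\Gamma_n=\sum_{y\ge1}G_n(y)\,y\,p_0^{y-1}
\end{equation}
and $u_n^\circ=\P(T_n<\infty,\ Z_{T_n}=n,\ D_n^c)$. The quantity $u_n^\circ$ depends
only on $p(0),\dots,p(n-1)$. The sequence $\Gamma_n$ increases to
$\Gamma=\sum_yG(y)\,y\,p_0^{y-1}$, which is finite by Lemma~\ref{lem:apriori}.

\begin{theo}[Condensation in the critical case]\label{theo:condens}
Let $\Phi:\N\to\R_+$ satisfy $\Phi(k)=o(k^2/\log k)$. There exist a distribution $p$
satisfying \eqref{eq:H0}, with $d=1$ and $\E[\Phi(\xi)]<\infty$, and a sequence
$n_i\to\infty$ with the following property. For all $h\in\N$ and all trees $\bt$ of
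height $h$, along $n=n_i$:
\begin{equation}\label{eq:condens}
\P\big(D_n,\ T_n=h+1,\ R_h(\ct)=\bt\ \big|\ W=n\big)\longrightarrow
\frac{p_0^{\,z_h(\bt)-1}}{\Gamma}\;\P(R_h(\ck)=\bt).
\end{equation}
The limits sum to $1$ over $h$ and $\bt$. In particular
$\P(Z_1=n_i\mid W=n_i)\to1/\Gamma>0$, and $\ctw$ does not converge locally to $\ck$.
\end{theo}

\subsection{Proof of Theorem~\ref{theo:moment}}
Set $\lambda(x)=\E[\xi\min(\xi,x)]$. The function $t\mapsto t/\log(\re+t)$ is
increasing, so $\xi\min(\xi,x)/\log(\re+x)\le\xi^2/\log(\re+\xi)$. By dominated
convergence, $\lambda(x)=o(\log x)$. Each of the quantities
\begin{equation}\label{eq:lambda}
x^2\,\P(\xi\ge x),\qquad x\,\E[\xi;\xi>x],\qquad\E[\xi^2;\xi\le x],\qquad x^2\psi(x)
\end{equation}
is at most $\lambda(x)$. For the last one, use $(1-s)^k-1+ks\le\min(k^2s^2,ks)$. In
particular $p(n)=o(n^{-2}\log n)$. By Theorem~\ref{theo:main}, it is thus enough to
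prove the bound on $u_n$. Fix $\delta\in(0,1)$. We apply
Proposition~\ref{prop:lower} with $a=\lfloor\delta\sqrt{n\log n}\rfloor$, and estimate
its four factors.

\medskip
\noindent\emph{First factor.} By \eqref{eq:Vbounds} and \eqref{eq:lambda}, we have
$aV(\lfloor n/4\rfloor)/V(a)\ge c\,n/\log n$.

\medskip
\noindent\emph{Second factor.} Let $m$ be large, $M=\lfloor m/4\rfloor$ and
$\theta=\delta\log m/m$. We use $\re^z\ge1+z$, and
$\re^{-\theta}\ge1-\theta+\theta^2/3$ on the event $\{\xi=0\}$. With
\eqref{eq:lambda}, this gives:
\[
\E[\re^{\theta(\xi-1)};\xi\le M]\ge1-\frac{\lambda(M)}{M^2}-\theta\,\frac{\lambda(M)}{M}
+\frac{p_0\theta^2}{3}\ge1 .
\]
So $\re^{\theta X_t}\ind_{\{\xi_1,\dots,\xi_t\le M\}}$ is a sub-martingale. Stop it at
the exit time $\nu$ of $X$ from $[1,m/2+1)$. If no $\xi_t$ with $t\le\nu$ exceeds $M$,
then $X_\nu\le3m/4$. The stopped process is thus bounded by
$\re^{\theta m}=m^\delta$, and:
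\[
\re^\theta\le1+m^\delta\,\P(m/2+1\le X_\nu\le3m/4).
\]
For $y\le3m/4$, we have $\P_y(\bar X\le m)\ge1/4$ by \eqref{eq:exit} and
\eqref{eq:Vdec}. Hence $\pi(m)\ge\theta m^{-\delta}/4\ge m^{-1-\delta}$ for large $m$.

\medskip
\noindent\emph{Third factor.} We truncate the $\xi_i$ at $a$. By \eqref{eq:lambda}, we
have $n\P(\xi>a)=o(1)$, $n\E[\xi;\xi>a]=o(a)$ and $n\E[\xi^2;\xi\le a]=o(a^2)$.
Kolmogorov's maximal inequality then gives:
\begin{equation}\label{eq:tube}
\P\Big(\max_{t\le n}|S_t-t|\le a\Big)\longrightarrow1 .
\end{equation}

\medskip
\noindent\emph{Fourth factor.} Let $y\in[n-4a,n-a]$. Fix $K$ such that the restriction
of $p$ to $[0,K]$ has span $d$, and set $\gamma=\E[\xi\mid\xi\le K]$. Let $\mathcal G$
be generated by the variables $\xi_i\ind_{\{\xi_i>K\}}$ for $i\le y$. Let $R\in d\N$
be their sum, and let $r$ be the number of $i\le y$ with $\xi_i\le K$. Given
$\mathcal G$, the variable $S_y-R$ is a sum of $r$ independent copies of $\xi$
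conditioned on $\{\xi\le K\}$. In particular:
\[
\E[(S_y-R-\gamma r)^2]\le K^2n=o(a^2).
\]
Combine this with \eqref{eq:tube} and the law of large numbers. With probability
tending to $1$ uniformly in $y$, we have $p_0n/4\le r\le n$ and:
\[
|n-R-\gamma r|\le(n-y)+|S_y-y|+|S_y-R-\gamma r|\le6a .
\]
When these $\mathcal G$-measurable bounds on $r$ and $|n-R-\gamma r|$ hold,
\eqref{eq:richter} gives $\P(S_y=n\mid\mathcal G)\ge c\,n^{-1/2-C_0\delta^2}$, where
$C_0$ depends only on $p$. So $\P(S_y=n)\ge c\,n^{-1/2-C_0\delta^2}$ for large $n$.

\medskip
Multiplying the four bounds, we get
$u_n\ge c\,n^{-3/2-2\delta-C_0\delta^2}/\log n$ for large $n$. As $\delta$ is
arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{theo:condens}}
We choose integers $2=m_0<m_1<m_2<\cdots$ inductively, and take $n_i=m_i$. For
$i\ge1$, set:
\[
\theta_i=\frac{2\log m_i}{m_i-1}\qquad\text{and}\qquad
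p(m_i)=\frac{\theta_i\,m_{i-1}^2}{m_i-1} .
\]
Given $m_{i-1}$, we take $m_i$ so large that $\theta_im_{i-1}\le1$,
$m_i\,p(m_i)\le2^{-i-2}$ and $\Phi(m_i)p(m_i)\le2^{-i}$. We complete the definition of
$p$ by:
\[
p(2)=\frac14,\qquad p(1)=\frac12-\sum_{i\ge1}m_i\,p(m_i),\qquad
p(0)=\frac14+\sum_{i\ge1}(m_i-1)\,p(m_i),
\]
and $p=0$ elsewhere. Then $p$ is a probability distribution which satisfies
\eqref{eq:H0}, with $d=1$ and $\E[\Phi(\xi)]<\infty$.

Write $n=m_i$, $M=m_{i-1}$ and $\theta=\theta_i$. Since $\re^z\le1+z+z^2$ for
$|z|\le1$, and $\E[\xi-1;\xi\le M]\le-(n-1)p(n)$, we have:
\[
\E[\re^{\theta(\xi-1)};\xi\le M]\le1-\theta(n-1)p(n)+\theta^2M^2=1 .
\]
Let $F_k$ be the event that all individuals in the generations before $k$ have at most
$M$ children. Then $\re^{\theta Z_k}\ind_{F_k}$ is a super-martingale. As $p$ vanishes
between $M$ and $n$, the event defining $u_n^\circ$ implies $F_{T_n}$. Therefore:
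\[
u_n^\circ\le\re^{-\theta(n-1)}=n^{-2}=o(p(n)).
\]
By \eqref{eq:split}, we get $u_n/p(n)\to\Gamma$ along $(n_i)$. For large $n$, the
left-hand side of \eqref{eq:condens} is equal to:
\[
\P(R_h(\ct)=\bt)\;z_h(\bt)\,p_0^{\,z_h(\bt)-1}\;p(n)/u_n .
\]
Together with \eqref{eq:kesten}, this gives \eqref{eq:condens}. The limits sum to
$\Gamma^{-1}\sum_yG(y)\,y\,p_0^{y-1}=1$. The last assertion is the case $h=0$. \qed

\section{Stable domains of attraction}

\subsection{The critical index}
In this section we assume that $p$ is in the domain of attraction of a stable law with
index $\alpha\in(1,2]$. Under \eqref{eq:H0}, this is equivalent to:
\begin{equation}\label{eq:H2}\tag{H2}
\boxed{\ \psi\text{ is regularly varying at infinity with index }-\alpha\in[-2,-1).\ }
\end{equation}
Choose positive integers $a_m$ with $m\,\psi(a_m)\to1$. This sequence is regularly
varying with index $1/\alpha$. We use the following classical facts, see
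\cite[Chapter~8]{BGT} and \cite[Chapters~2 and~4]{IL}.
\begin{itemize}
\item The ratio $\P(\xi>x)/\psi(x)$ has a finite limit, which is positive if
$\alpha<2$. In particular $p(n)=o(\psi(n))$.
\item The variables $(S_m-m)/a_m$ converge in distribution to a stable law with a
continuous density $\mathrm s$ which is positive on $\R$. The variables
$\max_{t\le m}|S_t-t|/a_m$ are tight.
\item (Gnedenko's theorem.) As $m\to\infty$, we have
$a_m\P(S_m=z)-d\,\mathrm s((z-m)/a_m)\to0$ uniformly over $z\in d\N$.
\end{itemize}
The relevant scale is the following sequence, which is regularly varying with index
$\alpha+1/\alpha-4$:
\[
\kappa_n=\frac{a_n}{n^4\,\psi(n)} .
\]

\begin{prop}[Order of $u_n$]\label{prop:stable}
Assume \eqref{eq:H0} and \eqref{eq:H2}. There are $c,C$ such that, for all large $n$:
\[
u_n\ge c\,\kappa_n,\qquad\P(W=n)\ge c\,n^{-2}\qquad\text{and}\qquad
\min_{m\in d\N,\ n\le m\le2n}u_m\le C\,\kappa_n .
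\]
\end{prop}

\begin{theo}[Local convergence in the stable case]\label{theo:stable}
Assume \eqref{eq:H0} and \eqref{eq:H2}.
\begin{enumerate}[(i)]
\item If $p(n)=o(\kappa_n)$, then $\ctw$ converges locally in distribution to $\ck$.
This is always the case if $\psi(n)=O(\kappa_n)$.
\item If $\limsup_n\psi(n)/\kappa_n=\infty$, there is a distribution $\tilde p$
satisfying \eqref{eq:H0}, with span $d$ and
$\sum_{k>x}\tilde p(k)\sim\sum_{k>x}p(k)$, for which the convergence fails.
\end{enumerate}
\end{theo}

\begin{rem}[The value $1+1/\sqrt2$]
The sequence $\psi(n)/\kappa_n$ is regularly varying with index
$-(2\alpha^2-4\alpha+1)/\alpha$. So (i) applies to every $p$ when
$\alpha>1+1/\sqrt2$, and (ii) applies when $\alpha<1+1/\sqrt2$. At the critical index,
the answer depends on the slowly varying part of the tail. It is positive if
$\P(\xi>x)\sim cx^{-\alpha}$. Since $\alpha+1/\alpha>2$, part (i) also applies for
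every $\alpha$ when $p(n)=O(n^{-2})$.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:stable}}
The function $V$ is monotone. By \eqref{eq:Vhat} and Karamata's Tauberian theorem
\cite[Corollary~1.7.3]{BGT}, we have $V(m)\sim c/(m\psi(m))$. So $V$ is regularly
varying with index $\alpha-1$, and:
\begin{equation}\label{eq:Vratio}
\frac{V(n)}{V(a_n)}\sim\frac{a_n}{n^2\psi(n)}=n^2\kappa_n .
\end{equation}
For $b>1$, we have $\sum_{m<j\le bm}(-\log\rho_j)\to(\alpha-1)\log b$. The terms of
this sum are non-increasing in $j$. Bounding them by the first and the last one, and
letting $b$ decrease to $1$, we get $-m\log\rho_m\to\alpha-1$. This is the known
estimate $\P(\bar X>m)\sim(\alpha-1)/m$, and it gives $\pi(m)\sim(\alpha-1)/m$.

By tightness, there is an integer $K$ such that $a=Ka_n$ satisfies
$\P(\max_{t\le n}|S_t-t|\le a)\ge1/2$ for large $n$. Notice that $a=o(n)$. By
Gnedenko's theorem and the positivity of $\mathrm s$, we have $\P(S_y=n)\ge c/a$ for
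all $y\in[n-4a,n-a]$. Proposition~\ref{prop:lower} and \eqref{eq:Vratio} then give
$u_n\ge c\,n^{-2}V(n)/V(a_n)\ge c\,\kappa_n$.

Next, we use the first step of $Z$, the inequality $W\le\bar X$ and \eqref{eq:exit}.
For large $n$:
\[
e_n\ge\P(S_n\le n-a_n)\,\frac{V(a_n)}{V(n)}\ge\frac{c}{n^2\kappa_n} .
\]
By \eqref{eq:W=ue}, this gives $\P(W=n)\ge c\,n^{-2}$. Finally, $\P(W\ge n)\le1/n$ by
Doob's inequality. So some multiple $m$ of $d$ in $[n,2n]$ satisfies
$u_me_m=\P(W=m)\le d/n^2$. For this $m$, we have $u_m\le C\kappa_m\le C\kappa_n$. \qed

\subsection{Proof of Theorem~\ref{theo:stable}}
Part (i) follows from Theorem~\ref{theo:main}, Proposition~\ref{prop:stable} and
$p(n)=o(\psi(n))$.

We prove (ii). Its assumption forces $\alpha<2$. Starting from $p^{(0)}=p$, we build
distributions $p^{(i)}$ such that $p^{(i)}$ differs from $p^{(i-1)}$ only on an
interval $[m_i,3m_i]$, on which both have the same mass and the same first moment. We
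require $m_i>3m_{i-1}$, where $m_0\ge1$ is such that the restriction of $p$ to
$[0,m_0]$ has span $d$.

Suppose $p^{(i-1)}$ has been built. It satisfies \eqref{eq:H0}, and its function $\psi$
differs from that of $p$ by $O(x^{-2})=o(\psi(x))$. So Proposition~\ref{prop:stable}
applies to it with the same sequence $\kappa_n$. Write $u^{(i-1)}_m$ for its hitting
probabilities. Since $\alpha<2$, we have $\P(m<\xi\le2m)\ge c\,\psi(n)$ for large $n$
and $n\le m\le2n$. As $\psi(n)/\kappa_n$ is unbounded, there is a multiple $m=m_i$ of
$d$, larger than $3m_{i-1}$, such that:
\[
u^{(i-1)}_m\le2^{-i}\,\P(m<\xi\le2m).
\]
For each $k\in(m,2m]$, we remove the mass $2^{1-i}p(k)$ from $k$. We put the fraction
$(3m-k)/(2m)\ge1/2$ of it at $m$, and the rest at $3m$. This preserves the mass and the
mean, and defines $p^{(i)}$. By construction, $p^{(i)}(m)\ge u^{(i-1)}_m$.

Let $\tilde p$ be the pointwise limit of $p^{(i)}$. It satisfies \eqref{eq:H0} and has
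span $d$. Its tail coincides with that of $p$ outside the intervals $[m_i,3m_i]$. On
$[m_i,3m_i]$, the two tails differ by at most $2^{1-i}\P(\xi>m_i)$. They are thus
equivalent, by regular variation.

We mark with a tilde the quantities associated with $\tilde p$. Let $m=m_i$. The
distributions $\tilde p$ and $p^{(i-1)}$ agree on $[0,m-1]$, so
$\tilde u^\circ_m\le u^{(i-1)}_m\le\tilde p(m)$. By \eqref{eq:split}, we get
$\tilde u_m\le(1+\tilde\Gamma)\,\tilde p(m)$, where $\tilde\Gamma$ is finite and does
not depend on $i$. Hence property (ii) of Theorem~\ref{theo:main} fails for
$\tilde p$. \qed

\medskip
\begin{center}\textbf{Index of notation}\end{center}
\begin{itemize}
\item $p$, $p_0$, $d$: offspring distribution, its mass at $0$, its span.
\item $S_y$: total offspring of $y$ individuals; $N_y$: number of them without children.
\item $\psi(x)=f(1-1/x)-1+1/x$, with $f$ the generating function of $p$.
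\item $\ct$, $\ck$, $\ctw$: BGW tree, Kesten tree, BGW tree given $W=n$.
\item $T_n$: first generation of size at least $n$.
\item $u_n(x)$: probability under $\P_x$ that generation $T_n$ has size $n$;
$e_n=\P_n(W=n)$.
\item $G$, $G_n$: Green functions of $Z$, in total and before $T_n$.
\item $X$, $\bar X$, $V$: breadth-first walk, its maximum, its scale function.
\item $a_n$, $\kappa_n$: norming sequence and scale of $u_n$ in the stable case.
\end{itemize}

\end{document}
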